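\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\newtheorem{que}[thm]{Question}
\newcommand{\LE}{\mathcal{L}}
\newcommand{\BK}{\mathcal{BK}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\fpr}{fpr}

\begin{document}
\title{The Structure of the Bender--Knuth Group on Linear Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bender--Knuth involutions on the linear extensions of a poset are the elementary moves from which promotion and evacuation are built. They generate a transitive permutation group, which has been identified only for special families of posets. Chiang, Hoang, Kendall, Lynch, Nguyen, Przybocki, and Xia asked when it is the full symmetric group, and how large it is in general. We answer the first question for all finite posets. We find all block systems of the group and show that, when primitive, it contains the alternating group unless the poset is essentially a union of two chains. For every poset that is neither a direct nor an ordinal sum, we determine the group as a subgroup of an explicit wreath product. Our starting point is the double cover that Poznanovi\'c and Stasikelis obtained by breaking a covering relation.
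\end{abstract}

\noindent{\bf Keywords: Bender--Knuth involution, linear extension, primitive group, wreath product}

\section{Introduction}

This paper concerns the group $\BK_P$ generated by the involutions $\tau_1,\dots,\tau_{n-1}$ on the set $\LE(P)$ of linear extensions of an $n$-element poset $P$. The move $\tau_i$ exchanges the letters in positions $i$ and $i+1$ whenever they are incomparable. Chiang et al.~\cite{CHK} asked for which posets $\BK_P$ consists of all permutations of $\LE(P)$. They settled this for disconnected posets, for series-parallel posets, and for a few further families. Our main goal is to settle it for all posets.

The $\tau_i$ were used by Haiman~\cite{Hai} and by Malvenuto and Reutenauer~\cite{MR} to study promotion and evacuation; see Stanley's survey~\cite{Sta}. They also drive the Markov chains of Ayyer, Klee, and Schilling~\cite{AKS} and of Ayyer, Schilling, and Thi\'ery~\cite{AST}. They satisfy the braid relations only when $P$ is a union of chains, so in general $\BK_P$ is not a quotient of $S_n$. The best understood case is that of a Young diagram, where $\BK_P$ is the image of the cactus group acting on standard tableaux~\cite{CGP}. These groups were investigated by Vershik and Tsilevich~\cite{VT}. Liao and Rybnikov~\cite{LR} proved that they are alternating or symmetric when the diagram is neither a hook nor self-conjugate.

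Our approach comes from the work of Poznanovi\'c and Stasikelis~\cite{PS} on the spectrum of the promotion Markov chain. They observed that certain covering relations $a\prec b$ can be broken so that the new chain is a double cover of the old one, with the two sheets differing by the exchange of $a$ and $b$. They then computed eigenvalues by climbing a tower of such covers. We prove a converse: a block of $\BK_P$ can contain two adjacent linear extensions only through a covering relation that has been broken in this way. This yields all block systems (Theorem~\ref{blocks}), the classification we are after (Theorem~\ref{main}), and the exact group for posets that are not sums (Theorem~\ref{wreath}).

The definitions and main statements are in Section~\ref{S:back}. Block systems are classified in Section~\ref{S:blocks}. In Section~\ref{S:main} we prove Theorem~\ref{main}. This uses bounds of Burness and Guralnick~\cite{BG}, and through them the classification of finite simple groups. Section~\ref{S:wreath} contains the proof of Theorem~\ref{wreath}. In Section~\ref{S:other} we apply the results to particular posets and say what remains open.

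\section{Background and main results}\label{S:back}

We write a linear extension of $P$ as a word $\pi=\pi_1\cdots\pi_n$, and operators act from the left. The word $\tau_i\pi$ is obtained by exchanging $\pi_i$ and $\pi_{i+1}$ if they are incomparable, and $\tau_i\pi=\pi$ otherwise. The group $\BK_P=\langle\tau_1,\dots,\tau_{n-1}\rangle\le\Sym(\LE(P))$ is transitive~\cite{AKS}. Let $e_i(P)$ be the number of linear extensions moved by $\tau_i$. We will use the elementary fact that every convex subset of $P$ occupies consecutive positions, in any prescribed compatible order, in some linear extension.

\begin{que}\cite[Section 2.2]{CHK}\label{question}
For which posets is $\BK_P=\Sym(\LE(P))$? In general, how large is $\BK_P$ as a subgroup of $\Sym(\LE(P))$?
\end{que}

Let $P_1+P_2$ and $P_1\oplus P_2$ denote the direct and the ordinal sum, and let $[a]$ be a chain of size $a$. Clearly $\BK_{P_1\oplus P_2}=\BK_{P_1}\times\BK_{P_2}$, acting on $\LE(P_1)\times\LE(P_2)$. In particular, deleting a least or a greatest element does not change the permutation group. If $P$ is not a chain, its \emph{core} is what is left after such deletions have been made as long as possible. We call $P$ \emph{irreducible} if $n\ge2$ and $P$ is neither a direct nor an ordinal sum of two nonempty posets.

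A nonempty set $M\subseteq P$ is a \emph{module} if each element outside $M$ is above all of $M$, below all of $M$, or incomparable with all of $M$. It is \emph{proper} if $M\ne P$. We call a covering relation $a\prec b$ \emph{breakable} if $\{a,b\}$ is a module. The relations broken in~\cite{PS} are of this kind.

Our main result answers the first part of Question~\ref{question}.

\begin{thm}\label{main}
Let $P$ be a poset that is not a chain, and let $P^\circ$ be its core. Then $\BK_P$ is primitive if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $P^\circ=[a]+[b]$ with $a\ne b$ or $a=b=1$. In this case $\BK_P$ is $S_{a+b}$ acting on $a$-element subsets.
\item[(b)] $P^\circ$ is connected, has no nontrivial automorphism, and all its proper modules are chains. In this case $\BK_P\ge\Alt(\LE(P))$.
\end{enumerate}
Moreover, $\BK_P=\Sym(\LE(P))$ if and only if either (a) holds with $\min(a,b)=1$, or (b) holds and $e_i(P)\equiv2\pmod4$ for some $i$.
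\end{thm}

To describe the imprimitive groups, partition $P$ into modules and choose a linear extension of each part. Adding these linear orders to the relations of $P$ gives a poset $Q$, which we call a \emph{straightening} of $P$. Let $\sort\colon\LE(P)\to\LE(Q)$ rearrange the letters of each part, within the positions they occupy, into the chosen order. This surjection commutes with each $\tau_i$. Indeed, a move inside one part is invisible after sorting, and whether letters from different parts are comparable depends only on the parts. When the parts are the connected components, this map appears in~\cite{AST}. The group $\Aut(Q)$ acts freely on $\LE(Q)$ by relabeling, and it also commutes with each $\tau_i$.

By Gallai's theorem~\cite{Gal}, the maximal proper modules $M_1,\dots,M_r$ of an irreducible poset $P$ form a partition. Let $\bar P$ be a corresponding straightening, and put
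\[
\Gamma=\Aut(\bar P),\qquad X=\LE(\bar P)/\Gamma,\qquad \Phi=\Gamma\times\LE(M_1)\times\cdots\times\LE(M_r).
\]
The group $\Gamma$ permutes the $M_j$ (Lemma~\ref{bar}). Let $F\le\Sym(\Phi)$ be generated by the following maps:
\begin{itemize}
\item $r_\delta\colon(\gamma,\lambda)\mapsto(\gamma\delta,\lambda)$, for $\delta\in\Gamma$;
\item $t_{j,k}$, for $1\le k<|M_j|$, which changes $(\gamma,\lambda)$ by applying $\tau_k$ to the entry of $\lambda$ that belongs to the module $\gamma M_j$.
\end{itemize}
Thus $F\cong\Aut(P)$ if all $M_j$ are chains, and $F=\prod_j\BK_{M_j}$ if $\Gamma$ is trivial. Let $W=F\wr\Sym(X)$, acting on $\Phi\times X$. Its commutator subgroup $W'$ is the kernel of
\[
\chi\colon W\to F/F'\times\{\pm1\},\qquad (f_z)_{z\in X}\,\sigma\mapsto\Big(\prod_z f_zF',\ \operatorname{sgn}\sigma\Big).
\]

\begin{thm}\label{wreath}
Let $P$ be irreducible. Then $|X|\ge5$, and $\LE(P)$ can be identified with $\Phi\times X$ so that $W'\le\BK_P\le W$. Consequently,
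\[\BK_P=\chi^{-1}\langle\chi(\tau_1),\dots,\chi(\tau_{n-1})\rangle.\]
\end{thm}

\begin{exa}
Let $P$ have covering relations $1\prec4$, $2\prec3$, $3\prec4$, and $3\prec5$. Then
\[\LE(P)=\{12345,\ 12354,\ 21345,\ 21354,\ 23145,\ 23154,\ 23514\}.\]
The only module other than $P$ and the singletons is the chain $\{2,3\}$, and $\Aut(P)$ is trivial. Since $\tau_3$ is the transposition of the last two words, $\BK_P=S_7$.

Now break the relation $2\prec3$, keeping all other comparabilities, to get a poset $P'$. For $P'$ we have $X=\LE(P)$ and $F=S_2$. The move $\tau_1$ induces two transpositions on $X$, and it exchanges the two sheets above each of the last three words. So $\chi(\tau_1)=(-1,1)$, while $\chi(\tau_3)=(1,-1)$. Hence $\BK_{P'}=S_2\wr S_7$, of order $645120$.
\end{exa}

The proofs follow the tower of covers in both directions. Restoring broken relations and dividing by automorphisms leads down to the set $X$, on which the action is primitive. There, the failure of a braid relation provides elements of orders $2$ and $3$ with disjoint supports, and this forces the alternating group. We then return to $\LE(P)$ and show that the group acts almost independently on the different fibers.

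\section{Block systems}\label{S:blocks}

A \emph{block system} is any $\BK_P$-invariant partition of $\LE(P)$, the two trivial ones included.

\begin{thm}\label{blocks}
The block systems of $\BK_P$ are exactly the partitions into fibers of the maps
\[\LE(P)\xrightarrow{\ \sort\ }\LE(Q)\longrightarrow\LE(Q)/\Delta,\]
where $Q$ is a straightening of $P$ and $\Delta\le\Aut(Q)$.
\end{thm}

We have seen that these partitions are invariant. The converse takes several lemmas. For $1\le i\le n-2$, put
\[x_i=(\tau_i\tau_{i+1})^3,\qquad y_i=(\tau_i\tau_{i+1})^2 .\]

\begin{lem}\label{window}
Let $d$ be the number of incomparable pairs among $\pi_i,\pi_{i+1},\pi_{i+2}$. For $d=0,1,2,3$, the orbit of $\pi$ under $\langle\tau_i,\tau_{i+1}\rangle$ has size $1,2,3,6$, respectively. The element $x_i$ moves $\pi$ if and only if $d=1$, and then exactly one of $\tau_i,\tau_{i+1}$ moves $\pi$. The element $y_i$ moves $\pi$ if and only if $d\ge2$. In particular, $x_i^2=y_i^3=1$, and $x_i$ and $y_i$ have disjoint supports.
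\end{lem}

\begin{proof}
The orbit is a copy of the set of linear extensions of a three-element poset. In the four cases $\tau_i\tau_{i+1}$ acts on it as the identity, a transposition, a $3$-cycle, and a product of two $3$-cycles.
\end{proof}

Fix a block system $Y$, and let $\varphi\colon\LE(P)\to Y$ be the quotient map. Call an incomparable pair $\{a,b\}$ \emph{folded} if $\varphi(\pi)=\varphi(\tau_i\pi)$ for some $\pi$ and $i$ with $\{\pi_i,\pi_{i+1}\}=\{a,b\}$.

\begin{lem}\label{fold}
If $\{a,b\}$ is folded, then $\varphi(\pi)=\varphi(\tau_i\pi)$ for all $\pi$ and $i$ with $\{\pi_i,\pi_{i+1}\}=\{a,b\}$.
\end{lem}

\begin{proof}
The linear extensions containing the factor $ab$ are those of the poset obtained by merging $a$ and $b$. They are therefore connected by two kinds of steps. The first exchanges two other letters, by some $\tau_j$ with $|j-i|\ge2$. This $\tau_j$ commutes with $\tau_i$, so the equality is preserved. The second moves $ab$ past a letter $c$ incomparable with both. In this case a single element of $\BK_P$ sends $\cdots cab\cdots$ to $\cdots abc\cdots$ and $\cdots cba\cdots$ to $\cdots bac\cdots$, so the equality is again preserved.
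\end{proof}

For $\pi\in\LE(P)$, let $Q_\pi$ be the partial order generated by the relations of $P$ and by the folded pairs, each ordered as in $\pi$. If $\rho\in\LE(Q_\pi)$, then $Q_\rho=Q_\pi$. Adjacent letters of $\rho$ are comparable in $Q_\pi$ exactly when they are comparable in $P$ or folded. So, writing $\tau_i^Q$ for the moves of $Q=Q_\pi$, Lemma~\ref{fold} gives
\begin{equation}\label{unfolded}
\varphi(\tau_i^Q\rho)=\tau_i\varphi(\rho),\qquad
\tau_i^Q\rho=\rho\iff\tau_i\varphi(\rho)=\varphi(\rho)\qquad(\rho\in\LE(Q)).
\end{equation}

\begin{lem}\label{iso}
If $\varphi(\pi)=\varphi(\pi')$, then $\gamma\colon\pi_j\mapsto\pi'_j$ is an isomorphism from $Q_\pi$ to $Q_{\pi'}$, and $\varphi(\gamma\rho)=\varphi(\rho)$ for all $\rho\in\LE(Q_\pi)$.
\end{lem}

\begin{proof}
Consider the $\rho\in\LE(Q_\pi)$ for which $\gamma\rho\in\LE(Q_{\pi'})$ and $\varphi(\gamma\rho)=\varphi(\rho)$. By~\eqref{unfolded}, the $i$-th move of $Q_\pi$ changes such a $\rho$ if and only if the $i$-th move of $Q_{\pi'}$ changes $\gamma\rho$. So this set is closed under the moves of $Q_\pi$. It contains $\pi$, hence it is all of $\LE(Q_\pi)$. By symmetry $\gamma\LE(Q_\pi)=\LE(Q_{\pi'})$, and a poset is determined by its linear extensions.
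\end{proof}

The next lemma shows that every fold is a double cover of the kind used in~\cite{PS}.

\begin{lem}\label{break}
Suppose that $a=\pi_i$ and $b=\pi_{i+1}$ form a folded pair. Then $a\prec b$ is a breakable covering relation of $Q_\pi$, and $Q_{\tau_i\pi}$ is obtained from $Q_\pi$ by exchanging the labels $a$ and $b$.
\end{lem}

\begin{proof}
The last claim is Lemma~\ref{iso} with $\pi'=\tau_i\pi$. Since $a$ and $b$ are adjacent in $\pi$, the element $b$ covers $a$ in $Q_\pi$. Suppose that $c\ne b$ also covers $a$. Then $\{a,b,c\}$ is convex in $Q_\pi$, so some $\rho\in\LE(Q_\pi)$ has $\rho_j\rho_{j+1}\rho_{j+2}=abc$. By~\eqref{unfolded}, $\tau_{j+1}$ exchanges $\varphi(\rho)$ with a different point of $Y$, and $\tau_j$ fixes both points. Hence $x_j$ moves $\varphi(\rho)$. But in $P$ both $\{a,b\}$ and $\{b,c\}$ are incomparable pairs, so $x_j$ fixes $\rho$ by Lemma~\ref{window}. This is a contradiction.

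Thus $b$ is the only element covering $a$. Dually, $a$ is the only element covered by $b$. So $\{a,b\}$ is a module of $Q_\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{blocks}]
Fix $\pi$ and let $Q=Q_\pi$. Let $C_1,\dots,C_s$ be the connected components of the graph on $Q$ formed by the breakable covering relations. Each element is the bottom of at most one such relation and the top of at most one. So each $C_j$ is a chain and a module of $Q$. Relabeling $Q$ by a permutation that preserves each $C_j$ changes neither these components nor the relations between different components.

When $\rho$ is replaced by $\tau_i\rho$, the poset $Q_\rho$ either stays the same or, by Lemma~\ref{break}, is relabeled by exchanging the ends of a breakable relation. By transitivity, every $Q_\rho$ agrees with $Q$ on pairs from different components. The intersection of all the orders $Q_\rho$ is $P$, because $Q_\rho$ contains $P$ and is contained in the linear order $\rho$. So $P$ also agrees with $Q$ on such pairs. Hence the $C_j$ are modules of $P$, and $Q$ is a straightening of $P$.

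By~\eqref{unfolded}, the maps $\varphi$ and $\varphi\circ\sort$ from $\LE(P)$ to $Y$ both commute with all $\tau_i$. They agree at $\pi$, so they are equal. By Lemma~\ref{iso}, the fibers of $\varphi$ on $\LE(Q)$ are the orbits of the group of automorphisms of $Q$ that preserve $\varphi$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{S:main}

The main step is the following statement about the bottom of the tower.

\begin{thm}\label{giant}
Let $P$ be an irreducible poset all of whose proper modules are chains, and let $X=\LE(P)/\Aut(P)$. Then $|X|\ge5$, and the group induced by $\BK_P$ on $X$ contains $\Alt(X)$.
\end{thm}

\begin{lem}\label{mixed}
Under the assumptions of Theorem~\ref{giant}:
\begin{enumerate}
\item[(1)] each orbit of $\langle\tau_i,\tau_{i+1}\rangle$ on $\LE(P)$ maps injectively to $X$;
\item[(2)] $y_i$ acts nontrivially on $X$ for every $i$;
\item[(3)] $x_i$ acts nontrivially on $X$ for some $i$;
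\item[(4)] the action of $\BK_P$ on $X$ is primitive, and $|X|\ge5$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $\pi$ and $\gamma\pi$ lie in one orbit, with $1\ne\gamma\in\Aut(P)$. Then $\gamma$ moves at most three elements, so they form a single cycle. This cycle is an antichain and a module. It is proper because $P$ is connected, a contradiction.

(2) Consider the bipartite graph of inclusions between the order ideals of sizes $i$ and $i+1$. Each linear extension determines an edge through its prefixes, and every edge arises in this way. A move $\tau_j$ changes at most one end of this edge, so the graph is connected. Each side has at least two vertices, since $P$ is not an ordinal sum. The graph is therefore not a star, and it has an edge $I\subset I\cup\{b\}$ whose ends both have degree at least two. So $I\cup\{b\}$ has a maximal element $a\ne b$, and $P\setminus I$ has a minimal element $c\ne b$. Some linear extension has $abc$ in positions $i,i+1,i+2$, and $b$ is incomparable with both $a$ and $c$. Now apply Lemma~\ref{window} and (1).

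(3) Since $P$ is connected and not a chain, some element has two upper covers or two lower covers. These three elements form a convex set with exactly one incomparable pair. Apply Lemma~\ref{window} and (1) again.

(4) For $i$ as in (3), the group $\langle\tau_i,\tau_{i+1}\rangle$ has on $X$ an orbit of size $2$ and an orbit of size $3$ or $6$. So $|X|\ge5$. A block system on $X$ lifts to one on $\LE(P)$ whose blocks are unions of $\Aut(P)$-orbits. The only straightenings of $P$ are $P$ itself and chains. By Theorem~\ref{blocks}, the lifted system either has one block or consists of the $\Aut(P)$-orbits.
\end{proof}

Let $\fpr(g)$ be the proportion of points fixed by a permutation $g$. We need the following parts of Theorem 1, Corollary 2, and Corollary 3 (with Table 1) of~\cite{BG}.

\begin{thm}\cite{BG}\label{BG}
Let $G$ be a finite primitive permutation group and let $g\in G$ have prime order $p$.
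\begin{enumerate}
\item[(1)] If $\fpr(g)>1/(p+1)$, then $G$ is affine, or almost simple, or a subgroup of $\Sym(\Omega)\wr S_k$ in its product action on $\Omega^k$, with $k\ge2$ and $|\Omega|\ge5$.
\item[(2)] Suppose that $G$ is almost simple and is not $S_d$ or $A_d$ acting on $\ell$-element subsets with $1\le\ell<d/2$. Then $\fpr(g)\le1/\sqrt3$ if $p=2$, and $\fpr(g)\le5/14$ if $p=3$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{giant}]
Let $G$ be the primitive group induced on $X$, and regard the $\tau_i$, $x_i$, and $y_i$ as elements of $G$. By Lemma~\ref{mixed}(1), the description of orbits in Lemma~\ref{window} remains valid on $X$. Choose $i$ with $x=x_i\ne1$, and let $y=y_i$. Then $x$ and $y$ have orders $2$ and $3$ and disjoint supports, so
\begin{equation}\label{sum}
\fpr(x)+\fpr(y)\ge1 .
\end{equation}
Thus Theorem~\ref{BG}(1) applies to one of them. We consider its three cases.

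\emph{Affine groups.} A nonempty fixed set is an affine subspace, so $\fpr(x)\le1/2$. Also $\fpr(y)<1/2$, because a nontrivial affine map over $\mathbb F_2$ that fixes a hyperplane pointwise has order $2$. This contradicts~\eqref{sum}.

\emph{Product actions.} Let $X=\Omega^k$. Call an element \emph{$c$-local} if it acts by a permutation of $\Omega$ on coordinate $c$ and leaves the other coordinates unchanged. A \emph{$c$-slab} is a set $\{v: v_c=\omega\}$. An element that permutes the coordinates nontrivially has fixed point ratio at most $1/|\Omega|$. An element that fixes a $c$-slab pointwise is $c$-local, as one sees by varying one of the other coordinates at a time.

We first show that if $x_j\ne1$, then $\tau_j$ and $\tau_{j+1}$ are both $c$-local for some $c$. One of $x_j,y_j$ fixes at least half of the points, so it lies in $\Sym(\Omega)^k$. Being nontrivial, it moves every point of some $c$-slab. The other one fixes this slab, so it is $c$-local. It is also nontrivial, so it moves every point of some $c$-slab, and hence the first one is $c$-local too.

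Since $\tau_j$ and $\tau_{j+1}$ commute with $x_j$, they preserve coordinate $c$. They therefore act factor by factor on $X=\Omega\times\Omega^{k-1}$, where the first factor is coordinate $c$. Their product $x_jy_j^{-1}$ is $c$-local, so they induce the same permutation $h$ of $\Omega^{k-1}$. Let $\omega\in\Omega$ be moved by $x_j$. By Lemma~\ref{window}, each point $(\omega,u)$ is fixed by $\tau_j$ or by $\tau_{j+1}$. Hence $h=1$, as claimed.

If instead $x_j=1$, then $\tau_j\tau_{j+1}$ has order $3$ by Lemma~\ref{mixed}(2). So $\tau_j$ and $\tau_{j+1}$ are conjugate and do not commute, and if one of them is $c$-local then so is the other.

No $\tau_j$ is trivial, so each is $c$-local for at most one $c$. Starting at $i$ and moving in both directions, we find that all $\tau_j$ are $c$-local for the same $c$. Since $k\ge2$, this contradicts transitivity.

\emph{Almost simple groups.} Since $1/\sqrt3+5/14<1$, Theorem~\ref{BG}(2) and~\eqref{sum} show that $G$ is $S_d$ or $A_d$ acting on $\ell$-element subsets, with $\ell<d/2$. As permutations of $d$ letters, $x$ has a $2$-cycle and $y$ has a $3$-cycle. If $\ell\ge2$, some $\ell$-element subset contains a part, but not all, of each of these two cycles. That subset is moved by both $x$ and $y$, which is impossible. So $\ell=1$ and $G\ge\Alt(X)$.
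\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $P=P^\circ$. Suppose that $\BK_P$ is primitive. If $P=P_1\oplus P_2$ with both summands nonempty, then neither is a chain, and the action on $\LE(P_1)\times\LE(P_2)$ is imprimitive. So $P$ is not an ordinal sum.

Let $M$ be a proper module. Since $P$ is not an ordinal sum, some element is incomparable with all of $M$. If $M$ is not a chain, straightening $M$ alone gives a poset $Q$ with $1<|\LE(Q)|<|\LE(P)|$, contrary to primitivity. So all proper modules are chains.

If $\Aut(P)\ne1$, then its orbits are blocks of size greater than one, so it is transitive on $\LE(P)$. Take $\pi$ and $i$ with $\tau_i\pi\ne\pi$. The transposition of $\pi_i$ and $\pi_{i+1}$ is then an automorphism. So these two elements form a module that is not a chain, and $P=[1]+[1]$.

Thus either $P=[1]+[1]$, or $\Aut(P)=1$ and all proper modules are chains. If $P$ is connected, this is (b). If not, then $P$ has exactly two components and both are chains, since every union of components is a module. This is (a).

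Conversely, in case (a) a linear extension is determined by the positions of the first chain, and $\tau_i$ acts on them as $(i\;\,i+1)$. This action of $S_{a+b}$ is primitive. It gives the full symmetric group exactly when $\binom{a+b}{a}=a+b$, that is, when $\min(a,b)=1$.

In case (b), $P$ is not an ordinal sum, for otherwise its summands would be chains. So $P$ is irreducible, and $\BK_P\ge\Alt(\LE(P))$ by Theorem~\ref{giant}. Finally, $\tau_i$ is a product of $e_i(P)/2$ disjoint transpositions, which gives the parity condition.
\end{proof}

\section{Wreath products}\label{S:wreath}

In this section $P$ is irreducible, $G=\BK_P$, and we use the notation introduced before Theorem~\ref{wreath}. A \emph{fiber} is a fiber of the map $\LE(P)\to X$.

\begin{lem}\label{bar}
The poset $\bar P$ is irreducible, and its maximal proper modules are the chains $M_1,\dots,M_r$.
\end{lem}

\begin{proof}
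A poset is irreducible when its comparability and incomparability graphs are both connected. For a poset partitioned into $r\ge2$ modules, this depends only on the relations between the modules. So $\bar P$ is irreducible.

Let $N$ be a proper module of $\bar P$. The union of the $M_j$ that meet $N$ is a module of $P$, so it is a single $M_j$ or all of $P$. In the latter case choose $a\notin N$, say $a\in M_j$. Then $a$, and hence all of $M_j$, is related in the same way to every other $M_l$. This contradicts irreducibility.
\end{proof}

By Theorem~\ref{giant} applied to $\bar P$, we have $m=|X|\ge5$, and $G$ induces at least $\Alt(X)$ on $X$.

\begin{lem}\label{chart}
The fibers can be identified with $\Phi$ so that $G\le W$ and the stabilizer of a fiber induces the whole group $F$ on it.
\end{lem}

\begin{proof}
For $\rho\in\LE(\bar P)$, let $\kappa_\rho(\gamma,\lambda)$ be the linear extension $\pi$ of $P$ that has $\sort\pi=\gamma\rho$ and whose restrictions to the $M_j$ are given by $\lambda$. Then $\kappa_\rho$ is a bijection from $\Phi$ to the fiber over $\Gamma\rho$, and $\kappa_{\delta\rho}=\kappa_\rho r_\delta$. If $\rho_i$ and $\rho_{i+1}$ are the $k$-th and $(k+1)$-st elements of some $M_j$, then $\tau_i\kappa_\rho=\kappa_\rho t_{j,k}$. Otherwise $\tau_i\kappa_\rho=\kappa_{\tau_i\rho}$. So $G\le W$ once we choose one $\kappa_\rho$ for each fiber.

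Following a sequence of exchanges from $\rho$ to any $\rho'$ gives $g\in G$ with $g\kappa_\rho=\kappa_{\rho'}$. Taking $\rho'=\delta\rho$ realizes $r_\delta$ on the fiber over $\Gamma\rho$. To realize $t_{j,k}$, pass to a $\rho'$ in which $M_j$ is consecutive, apply the appropriate $\tau_i$, and return.
\end{proof}

\begin{lem}\label{trivial}
For every $i$, the element $x_i$ is trivial on each fiber over a point moved by $y_i$, and such points exist. If $x_i$ moves $z\in X$, then $y_i$ and one of $\tau_i,\tau_{i+1}$ are trivial on the fiber over $z$.
\end{lem}

\begin{proof}
An element that moves $z$ moves every point of the fiber over $z$. The claims now follow from Lemmas~\ref{window} and~\ref{mixed}. For the last one, note that one of $\tau_i,\tau_{i+1}$ moves $z$, and so the other fixes every point of its fiber.
\end{proof}

We say that $g\in G$ is \emph{supported} on $T\subseteq X$ if it is trivial on all fibers over $X\setminus T$. A \emph{triangle} is an element of order $3$ that is supported on three points and permutes them cyclically.

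We will use a version of the classical commutator lemma for supports meeting in one point (see~\cite{DM}). Suppose that $g$ and $h$ are supported on $T$ and $T'$, that $T\cap T'=\{z\}$, and that both move $z$. Let $u$ be the involution that exchanges the fibers over $z$ and $gz$ by means of $g$ and fixes everything else. Then $u$ and $g$ agree on the fibers over $T'$, so
\begin{equation}\label{comm}
[g,h]=ghg^{-1}h^{-1}=u\cdot huh^{-1}.
\end{equation}
This is a triangle on $z,gz,hz$. If the fiber over $z$ is identified with the other two by $g$ and $h$, it permutes the three fibers without acting inside them.

\begin{lem}\label{triangle}
The group $G$ contains a triangle.
\end{lem}

\begin{proof}
Choose $i$ such that $x_i$ is nontrivial on $X$. First let $m\le6$. By Lemma~\ref{trivial}, $x_i$ is supported on a set of $m-3$ points, and it moves a point $z$ of this set. Since $\Alt(X)$ is $3$-transitive, some conjugate of $x_i$ moves $z$ and is supported on a set that meets the first one only in $z$. Now apply~\eqref{comm}.

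Let $m\ge7$. For $S\subseteq X$, let $E_S$ be the subgroup of $G$ that is trivial on all fibers over $S$. By Lemma~\ref{trivial}, some conjugate of $y_i$ lies in $E_{\{z\}}$, for any given $z$. So the image of $E_{\{z\}}$ in $\Sym(X\setminus\{z\})$ is nontrivial. It is normalized by $\Alt(X\setminus\{z\})$, and hence contains that group.

Suppose that $E_S$ induces at least $\Alt(X\setminus S)$. Let $z\notin S$ and $T=X\setminus(S\cup\{z\})$. Let $A$ be the stabilizer of $z$ in $E_S$, and let $B$ consist of the elements of $E_{\{z\}}$ that fix each point of $S$. Both induce at least $\Alt(T)$, and $[A,B]\le E_{S\cup\{z\}}$. So $E_{S\cup\{z\}}$ induces at least $\Alt(T)'$. This is $\Alt(T)$ for $|T|\ge5$, and the Klein four-group for $|T|=4$.

By induction, every four-element set $T$ supports an element that moves all four of its points. Apply~\eqref{comm} to two such sets meeting in one point.
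\end{proof}

\begin{proof}[Proof of Theorem~\ref{wreath}]
Write $X=\{1,\dots,m\}$. By Lemma~\ref{triangle} and conjugation, $G$ contains a triangle on any three points. Identifying fibers by elements of $G$ changes the coordinates of Lemma~\ref{chart} only by elements of $F$, so it does not affect $W$, $W'$, or $\chi$.

We first arrange that $G$ contains the subgroup $\Alt(X)$ of $W$, which permutes the fibers without acting inside them. Use triangles on $\{1,2,3\}$ and $\{3,4,5\}$ to identify the first five fibers. These triangles then generate $\Alt(\{1,\dots,5\})\le W$. Suppose that $G\ge\Alt(\{1,\dots,j\})$ with $5\le j<m$. Take a triangle $h$ on $\{1,2,j+1\}$ with $h(1)=j+1$, and use it to identify the fibers over $1$ and $j+1$. By~\eqref{comm} with $g=(1\,3\,4)$, the group $G$ contains a $3$-cycle of $\Sym(X)\le W$ on $\{1,3,j+1\}$. So $G\ge\Alt(\{1,\dots,j+1\})$, and by induction $G\ge\Alt(X)$.

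Let $K=G\cap F^X$, and let
\[D=\{k_1: k\in K,\ k_2=1\}.\]
This is a subgroup of $F$. Since $\Alt(X)\le G$, the coordinates $1,2$ may be replaced by any two distinct coordinates. Conjugating by the stabilizer of the first fiber shows that $D$ is normal in $F$.

Let $g=f\sigma\in G$, with $f\in F^X$ and $\sigma\in\Sym(X)$, and let $c\in\Alt(X)$ be a $3$-cycle. Then
\[g(\sigma^{-1}c\sigma)g^{-1}c^{-1}=[f,c]\in K,\qquad [f,c]_z=f_zf_{c^{-1}z}^{-1}.\]
This element has a trivial coordinate, so $f_zf_{z'}^{-1}\in D$ for all $z,z'$. Therefore $\psi(g)=f_1D$ defines a surjective homomorphism $\psi\colon G\to F/D$, and $\psi(g)=1$ whenever $g$ is trivial on some fiber.

By Lemma~\ref{trivial}, $\psi(x_i)=1$ for all $i$. Thus the $\psi(\tau_i)$ satisfy the braid relations and are all conjugate. By the same lemma and Lemma~\ref{mixed}(3), one of them is trivial. So all are trivial, and $D=F$.

Given $d\in F$, choose $k\in K$ with $k_1=d$ and $k_2=1$. The element $[k,(2\,1\,3)]$ has first coordinate $d$ and is trivial outside $\{1,2,3\}$. Its commutator with $(1\,4\,5)$ has $d$ in coordinate $1$, $d^{-1}$ in coordinate $4$, and $1$ elsewhere. By conjugation, $K$ contains such an element for any two coordinates and any $d$. These elements generate $\{f\in F^X:\prod_zf_z\in F'\}$, which together with $\Alt(X)$ generates $W'$.
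\end{proof}

Ayyer, Schilling, and Thi\'ery~\cite[Problem 1]{AST} asked, among other things, for the simple modules that occur in $\mathbb C\LE(P)$. For irreducible posets this reduces to the fiber.

\begin{cor}
Let $P$ be irreducible, and let $\mathbb C\Phi=\mathbb C\oplus V_1\oplus\dots\oplus V_s$ be a decomposition into simple $F$-modules. Then $\mathbb C\LE(P)$ is the direct sum of the following simple $\BK_P$-modules: the trivial module, the standard module of $\Sym(X)$, and the modules $V_j\otimes\mathbb CX$.
\end{cor}

\begin{proof}
The standard module is simple by $2$-transitivity. Each $V_j$ is nontrivial because $F$ is transitive on $\Phi$. The group $W'\cap F^X$ projects onto $F\times F$ in any two coordinates. So the $m$ copies of $V_j$ in $V_j\otimes\mathbb CX$ are pairwise nonisomorphic simple modules for this group, and $\BK_P$ permutes them transitively.
\end{proof}

\section{Particular posets and open cases}\label{S:other}

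Almost all posets on $n$ labeled elements have no proper module other than the singletons~\cite{Moh} and no nontrivial automorphism~\cite{Pro}. So case (b) of Theorem~\ref{main} is the typical one.

\begin{cor}
The proportion of posets on $\{1,\dots,n\}$ with $\BK_P\ge\Alt(\LE(P))$ tends to $1$ as $n\to\infty$.
\end{cor}

Next we turn to tableaux. The following lemma applies to the cores of skew shapes and of shifted skew shapes whenever they are irreducible. It shows that Theorem~\ref{wreath} holds for them with $F\cong\Aut(P)$.

\begin{lem}
Let $P\subset\mathbb Z^2$ be an irreducible poset under the coordinatewise order, all of whose covering relations are unit steps. Then every proper module of $P$ is a chain.
\end{lem}

\begin{proof}
Let $M$ be a module containing incomparable cells $p=(i,j')$ and $q=(i',j)$, with $i'<i$ and $j'<j$. Let $U$ and $D$ be the sets of cells outside $M$ that lie above and below $M$. A cell of $U$ is weakly above $(i,j)$. So any cell that it covers is weakly above $p$ or $q$, and lies in $M\cup U$. The dual statement holds for $D$. Hence no covering relation leaves $D\cup M\cup U$. By connectedness $P=D\oplus M\oplus U$, and so $M=P$.
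\end{proof}

The core of a Young diagram $\lambda$ is irreducible unless $\lambda$ is a hook or $(2,2)$. Its only possible nontrivial automorphism is transposition, since an automorphism is determined by its action on the first row and column. For $\lambda$ not self-conjugate we recover the theorem of Liao and Rybnikov~\cite{LR}. We can also treat the self-conjugate diagrams, for which groups of type $D$ were observed in~\cite{VT}.

\begin{cor}
Let $\lambda\ne(2,2)$ be self-conjugate and not a hook, with $2m$ standard tableaux. Then $\BK_\lambda$ is the Weyl group of type $D_m$ if $e_i(\lambda)\equiv4\pmod8$ for some $i$. Otherwise it is the subgroup of index two in that Weyl group.
\end{cor}

\begin{proof}
Here $W=S_2\wr S_m$, and the first component of $\chi$ is the sign on the $2m$ tableaux. By Lemma~\ref{mixed}(1), no $\tau_i$ sends a tableau to its transpose. So transposition pairs up the $2$-cycles of $\tau_i$, and $\chi(\tau_i)=(1,(-1)^{e_i(\lambda)/4})$. Apply Theorem~\ref{wreath}.
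\end{proof}

The parity condition in Theorem~\ref{main} can often be checked directly.

\begin{exa}
Let $Z_n$ be the zigzag $a_1\prec b_1\succ a_2\prec\cdots\succ a_k\prec b_k$, with $n=2k\ge4$. It satisfies (b). Its number of linear extensions is the Euler number $E_n$. Recall that $E_{2j}\equiv1\pmod4$, and that $E_{2j+1}$ is even for $j\ge1$. Sorting the linear extensions with $\pi_2\prec\pi_3$ by the value $\pi_3=b_j$, we find that their number is
\[E_{n-2}+2\sum_{j=1}^{k-1}\binom{n-3}{2j-2}E_{2j-2}E_{n-2j-1}.\]
Only the last term of the sum is odd, so this number is $3$ modulo $4$. Hence $e_2(Z_n)\equiv2\pmod4$, and $\BK_{Z_n}=\Sym(\LE(Z_n))$.
\end{exa}

One part of Question~\ref{question} remains open. For a disconnected poset, the positions of the components give a surjection $\BK_P\to S_n$. Theorems~\ref{main} and~\ref{blocks} describe all block systems of such a group and decide whether it is symmetric, but they do not give the order of the kernel. It would be interesting to determine this kernel, and also to prove Theorem~\ref{giant} without the classification of finite simple groups.

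\end{document}
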